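\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lalg}[1][G]{\mathfrak{L}(#1,\lambda)}
\newcommand{\Ralg}[1][G]{\mathfrak{R}(#1,\rho)}
\newcommand{\HG}{\mathcal{H}_G}
\newcommand{\BH}{\mathcal{B}(\mathcal{H}_G)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}

\begin{document}

\title[Commutants of Graph Algebras with Arbitrary Weights]{Commutants and Double Commutants of Directed Graph Operator Algebras with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutant and the double commutant of the weighted shift algebra $\Lalg$ for every countable directed graph~$G$ and every left weight~$\lambda$. This removes the boundedness hypothesis from the commutant theorem of Kribs, Levene and Power, and shows exactly when the commutant is generated by weighted right shifts. We solve their problem of characterizing the double commutant property by a condition on the weighted graph. We also identify the sets of paths that can index the bounded right shifts of a left-bounded weight, and the graphs on which all left-bounded weights have the double commutant property.
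\end{abstract}
\maketitle

\section{Introduction}

The commutant of an injective unilateral weighted shift is the algebra that it generates in the weak operator topology (WOT)~\cite{SW}. For the free semigroup algebras~\cite{DP} and the free semigroupoid algebras of directed graphs~\cite{KP}, the corresponding fact is that the left and the right creation operators generate each other's commutants. Weights destroy this symmetry, since a path may give a bounded operator on one side and an unbounded operator on the other.

Kribs, Levene and Power~\cite{KLP} associated with each left weight $\lambda$ on a countable directed graph $G$ the WOT-closed algebra $\Lalg$ generated by those weighted left shifts which are bounded, and a companion algebra $\Ralg$ of right shifts. Their main theorem is that $\Lalg'=\Ralg$ if $\lambda$ is left-bounded, that is, if every weighted left shift is bounded. They gave sufficient conditions for the double commutant property $\Lalg''=\Lalg$, showed that it can fail, and asked for weighted graph conditions that characterize it \cite[Remark~4.10]{KLP}. Here we compute $\Lalg'$ and $\Lalg''$, and answer their question, with no restriction on $G$ or on~$\lambda$.

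Section~\ref{s:mult} fixes notation and describes the two algebras as multiplier algebras. In Section~\ref{s:comm} we close the set of paths with bounded left shifts under products and left cancellation, to obtain its \emph{left hull}. An operator in $\Lalg'$ has to commute formally with all the shifts from this hull, including the unbounded ones, and the paths of $G$ factor uniquely over the hull. This leads to an explicit family of weighted partial permutations which spans $\Lalg'$ (Theorem~\ref{t:main}). In particular, $\Lalg'=\Ralg$ if and only if the hull contains every path. In Section~\ref{s:double} we find a spanning family for $\Lalg''$, and prove that the double commutant property holds if and only if the partial permutations spanning the commutant connect each path to its range vertex (Theorem~\ref{t:dcp}). For a left-bounded weight, the condition is that every path can be obtained from the paths with bounded right shifts by products and right cancellation.

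Section~\ref{s:real} shows how these criteria behave as the weight varies. For each graph we determine which sets occur as the paths with bounded right shifts of a left-bounded weight, and so classify the graphs on which such weights always have the double commutant property. The examples there show that the sufficient condition of \cite[Theorem~4.4]{KLP}, which is also necessary on the directed $2$-cycle, is not necessary on the $3$-cycle or on the graph with one vertex and two loops. Section~\ref{s:cat} extends the hull criteria to higher rank graphs and other cancellative categories.

The paper \cite{KLP} is the closest earlier work, and our approximation lemma adapts one of its arguments. The other weighted Fock space commutant theorems known to us assume that the creation operators are bounded on both sides, or treat weights for which this is automatic. These include the single vertex results of Kribs~\cite{Kribs} and Popescu~\cite{PopDom,PopShift}, and the theorem of Good~\cite{Good} for the weighted Hardy algebras of Muhly and Solel~\cite{MS}. The last of these allows operator-valued weights, which we do not consider. Double commutant theorems for a different class of non-selfadjoint algebras are given by Marcoux and Mastnak~\cite{MM}.

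\section{Weighted Graph Algebras and Multipliers}\label{s:mult}

We follow the conventions of~\cite{KLP}. The countable directed graph $G$ has vertex set $V(G)$, and $G^+$ is its set of finite paths, vertices included. A path $v$ has length $|v|$, source $s(v)$ and range $r(v)$, and the product $wv$ is defined when $s(w)=r(v)$. We then call $w$ a \emph{left factor} and $v$ a \emph{right factor} of $wv$, and we call $v$ a \emph{factor} of any path $wvu$. Expressions such as $Av$ or $AvB$, for $A,B\subseteq G^+$, stand for the sets of those products which are defined. A \emph{subsemigroupoid} is a subset of $G^+$ which contains $V(G)$ and is closed under products.

Fix a \emph{path weight}, that is, a function $\alpha\colon G^+\to(0,\infty)$ equal to $1$ on $V(G)$, and put
\[
\lambda(v,w)=\frac{\alpha(wv)}{\alpha(v)},\qquad \rho(v,u)=\frac{\alpha(vu)}{\alpha(v)},
\]
with value $0$ if the product is undefined. The left weights of \cite{KLP} are exactly the functions $\lambda$ of this form, and $\rho$ is the canonical right companion of $\lambda$ \cite[Section~2 and Proposition~3.2]{KLP}. The symbols $\alpha,\lambda,\rho$ are always related in this way. The sets
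\[
G^+_\lambda=\{w\colon \sup_v\lambda(v,w)<\infty\},\qquad G^+_\rho=\{u\colon \sup_v\rho(v,u)<\infty\}
\]
are subsemigroupoids. The weight $\lambda$ is \emph{left-bounded} if $G^+_\lambda=G^+$, and $\rho$ is \emph{right-bounded} if $G^+_\rho=G^+$.

Let $\{\xi_v\}$ be the standard basis of $\HG=\ell^2(G^+)$, and put $\delta_v=\alpha(v)\xi_v$. We set $\delta_{wv}=0$ when $wv$ is undefined. Let $\cF$ be the space of all formal sums $\eta=\sum_v\eta_v\delta_v$ with complex coefficients, and identify $\HG$ with the subspace on which $\sum_v|\eta_v|^2\alpha(v)^2<\infty$. Every path acts on $\cF$ from both sides:
\[
w\cdot\eta=\sum_v\eta_v\delta_{wv},\qquad \eta\cdot u=\sum_v\eta_v\delta_{vu}.
\]
The weighted shifts of \cite{KLP} are the operators on $\HG$ given by
\[
L_{\lambda,w}\eta=w\cdot\eta\quad(w\in G^+_\lambda),\qquad R_{\rho,u}\eta=\eta\cdot u\quad(u\in G^+_\rho).
\]
For a vertex $x$ these are projections, denoted by $L_x$ and $R_x$, and $\sum_xL_x=\sum_xR_x=I$. The unital WOT-closed algebras $\Lalg$ and $\Ralg$ generated by the two families are therefore their WOT-closed linear spans. Throughout, the \emph{closed span} of a set of operators is taken in the WOT, or equivalently in the strong operator topology, and infinite sums of operators converge strongly.

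More generally, an injective map $\theta\colon D\to G^+$, with $D\subseteq G^+$, induces the linear map
\[
X_\theta\colon\cF\to\cF,\qquad X_\theta\eta=\sum_{v\in D}\eta_v\delta_{\theta(v)},
\]
which is injective on the sums supported on $D$. It restricts to a bounded operator on $\HG$ if and only if $\sup_{v\in D}\alpha(\theta(v))/\alpha(v)<\infty$, and we then say that $\theta$ is \emph{bounded}. The identity map of $D$ induces an orthogonal projection $P_D$.

Reversing the edges of $G$ exchanges left with right and $\lambda$ with $\rho$. Each result therefore has a \emph{mirror image}, which we use freely.

The next lemma is a variant of \cite[Lemma~3.4]{KLP}, with essentially the same proof.

\begin{lem}\label{l:approx}
Let $w\in G^+$ and let $D$ be a nonempty set of paths with source $r(w)$. For each path $v$ with $r(v)=r(w)$, define $\theta_v\colon Dw\to G^+$ by $\theta_v(dw)=dv$. Suppose that $T\in\BH$ and that there are scalars $c_v$ with
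\[
T\delta_{dw}=\sum_{r(v)=r(w)}c_v\delta_{dv}\quad\text{for all $d\in D$.}
\]
Then $\theta_v$ is bounded whenever $c_v\ne0$, and $TP_{Dw}$ lies in the closed span of $\{X_{\theta_v}\colon c_v\neq0\}$.
\end{lem}

\begin{proof}
We may assume that $T=TP_{Dw}$. The first assertion follows from the inequality $|c_v|\alpha(dv)\le\|T\delta_{dw}\|\le\|T\|\alpha(dw)$.

For $j\in\bZ$, let $\Phi_j(T)$ be the operator obtained by keeping the entries $\langle T\xi_p,\xi_q\rangle$ with $|p|-|q|=j$ and replacing the others by $0$. These are the Fourier coefficients of the strongly continuous function $z\mapsto U_z^*TU_z$ on $\bT$, where $U_z\xi_p=z^{|p|}\xi_p$. By Fej\'er's theorem, $T$ lies in their closed span (see \cite[Lemma~3.3]{KLP}).

Fix $j$. For a finite subset $F$ of $\{v\colon c_v\ne0,\ |v|=|w|-j\}$, let $T_F=\sum_{v\in F}c_vX_{\theta_v}$. If $dv=d'v'$ and $|v|=|v'|$, then $d=d'$. Hence the vectors $T_F\xi_p$, for $p\in G^+$, are pairwise orthogonal. Each is obtained from $T\xi_p$ by deleting coordinates, so $\|T_F\|\le\|T\|$. As $F$ increases, $T_F\xi_p\to\Phi_j(T)\xi_p$ for every $p$. Thus $T_F\to\Phi_j(T)$ strongly, and the lemma follows.
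\end{proof}

\begin{lem}\label{l:mult}
An operator $T\in\BH$ belongs to $\Ralg$ if and only if
\begin{equation}\label{e:rmult}
T\delta_v=v\cdot T\delta_{s(v)}\quad\text{for all $v\in G^+$,}
\end{equation}
and it belongs to $\Lalg$ if and only if
\begin{equation}\label{e:lmult}
T\delta_v=(T\delta_{r(v)})\cdot v\quad\text{for all $v\in G^+$.}
\end{equation}
\end{lem}

\begin{proof}
Condition \eqref{e:rmult} is a family of linear relations, each involving at most two matrix entries of $T$. It defines a WOT-closed subspace which contains every $R_{\rho,u}$, and hence contains $\Ralg$. Conversely, suppose that $T$ satisfies \eqref{e:rmult}, and let $x\in V(G)$. Lemma~\ref{l:approx}, with $w=x$ and $D=G^+x$, gives $TR_x\in\Ralg$. So $T=\sum_xTR_x\in\Ralg$. The second assertion is the mirror image of the first.
\end{proof}

Two consequences were obtained in \cite[Corollaries~4.8 and~4.9]{KLP} under hypotheses that imply the double commutant property. They hold for all weights.

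\begin{cor}\label{c:normal}
Every normal element of $\Lalg$ has the form $\sum_xc_xL_x$ with scalar coefficients, and $\Lalg$ is inverse closed in $\BH$.
\end{cor}

\begin{proof}
Let $T\in\Lalg$. By \eqref{e:lmult}, there are scalars $c_w$ with $T\delta_v=\sum_wc_w\delta_{wv}$ for all $v$. It follows that $T^*\xi_x=\overline{c_x}\xi_x$ for each vertex $x$. If $T$ is normal, then $T\xi_x=c_x\xi_x$, and \eqref{e:lmult} gives $T=\sum_xc_xL_x$.

Suppose instead that $T$ is invertible, so that each $c_x$ is nonzero. The finite sums $(\widetilde T\eta)_p=\sum_{wv=p}c_w\eta_v$ define an extension $\widetilde T$ of $T$ to $\cF$, which commutes with the right action of paths. This extension is injective: if $v$ is a shortest path with $\eta_v\ne0$, then $(\widetilde T\eta)_v=c_{r(v)}\eta_v\neq0$. For any $v$, it sends both $T^{-1}\delta_v$ and $(T^{-1}\delta_{r(v)})\cdot v$ to $\delta_v$. Hence $T^{-1}$ satisfies \eqref{e:lmult}.
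\end{proof}

\section{Commutant Structure for Arbitrary Weights}\label{s:comm}

\begin{defn}\label{d:hull}
A set $M$ with $V(G)\subseteq M\subseteq G^+$ is \emph{left saturated} if
\[
mv\in M\iff v\in M\qquad\text{whenever $m\in M$ and $mv\in G^+$.}
\]
It is \emph{right saturated} if $vm\in M\iff v\in M$ whenever $m\in M$ and $vm\in G^+$. The \emph{left hull} of a set of paths is the intersection of all left saturated sets containing it, and the \emph{right hull} is defined similarly. We write $M_\lambda$ for the left hull of $G^+_\lambda$, and $N_\rho$ for the right hull of $G^+_\rho$.
\end{defn}

Saturated sets are subsemigroupoids. For a single vertex graph, the left saturated sets are the submonoids generated by prefix codes, and the next lemma is a standard fact about such codes~\cite{BPR}.

In this section and the next we abbreviate $M_\lambda$ to $M$. Call a path a \emph{root} if it has no left factor of positive length in $M$. Every vertex is a root.

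\begin{lem}\label{l:root}
Every path is uniquely of the form $mw$, where $m\in M$ and $w$ is a root.
\end{lem}

\begin{proof}
For existence, take $m$ to be the longest left factor in $M$ of the given path. Suppose that $mw=m'w'$ are two such factorizations, with $|m|\le|m'|$. Then $m'=mq$ and $w=qw'$ for some path $q$. Since $M$ is left saturated, $q\in M$. Since $w$ is a root, $|q|=0$.
\end{proof}

Thus the sets $Mw$, for roots $w$, partition $G^+$. Given a root $w$ and a path $v$ with $r(v)=r(w)$, define
\[
\theta_{v,w}\colon Mw\to G^+,\qquad \theta_{v,w}(mw)=mv.
\]
This map is injective and preserves range vertices. If $m\in M$ and $mp\in G^+$, then Lemma~\ref{l:root} shows that
\begin{equation}\label{e:equiv}
mp\in Mw\iff p\in Mw,\quad\text{and then}\quad\theta_{v,w}(mp)=m\,\theta_{v,w}(p).
\end{equation}

\begin{defn}
A pair of paths $(v,w)$ is \emph{admissible} if $w$ is a root, $r(v)=r(w)$, and
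\[
\sup\Big\{\frac{\alpha(mv)}{\alpha(mw)}\colon m\in M,\ s(m)=r(w)\Big\}<\infty.
\]
In this case $X_{v,w}\in\BH$ denotes the operator induced by $\theta_{v,w}$. It sends $\delta_{mw}$ to $\delta_{mv}$ for $m\in M$, and annihilates $\delta_p$ for $p\notin Mw$.
\end{defn}

For each root $w$, the pair $(w,w)$ is admissible and $X_{w,w}=P_{Mw}$. The reason for passing to the hull is the following lemma, in which the shift by $m$ need not be bounded.

\begin{lem}\label{l:hull}
An operator $T\in\BH$ belongs to $\Lalg'$ if and only if
\begin{equation}\label{e:comm}
T\delta_{mv}=m\cdot T\delta_v
\end{equation}
for all $m\in M$ and $v\in G^+$.
\end{lem}

\begin{proof}
Let $M_T$ be the set of paths $m$ for which \eqref{e:comm} holds for all $v$. Then $T\in\Lalg'$ if and only if $G^+_\lambda\subseteq M_T$. It suffices to show that $M_T$ is left saturated in this case.

Since $V(G)\subseteq M_T$, each $T\delta_v$ is supported on the paths with range $r(v)$. So for any path $m$, both sides of \eqref{e:comm} vanish when $mv$ is undefined. Now let $m\in M_T$ and $mq\in G^+$. For every $v$ with $qv\in G^+$ we have
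\[
T\delta_{mqv}-mq\cdot T\delta_v=m\cdot(T\delta_{qv}-q\cdot T\delta_v)
\]
in $\cF$. The sum in parentheses is supported on the paths with range $s(m)$, and $m$ acts injectively on such sums. Hence $mq\in M_T$ if and only if $q\in M_T$.
\end{proof}

We can now describe the commutant.

\begin{thm}\label{t:main}
For every left weight $\lambda$ on a countable directed graph $G$, the commutant $\Lalg'$ is the closed span of the operators $X_{v,w}$, where $(v,w)$ runs over the admissible pairs.
\end{thm}

\begin{proof}
By \eqref{e:equiv}, and because $\theta_{v,w}$ preserves range vertices, each $X_{v,w}$ satisfies \eqref{e:comm}. So it lies in $\Lalg'$.

Conversely, let $T\in\Lalg'$ and let $w$ be a root. By Lemma~\ref{l:hull}, we can write $T\delta_w=\sum_{r(v)=r(w)}c_v\delta_v$, and then $T\delta_{mw}=\sum_vc_v\delta_{mv}$ for all $m\in M$. Apply Lemma~\ref{l:approx} with $D=\{m\in M\colon s(m)=r(w)\}$. It shows that $(v,w)$ is admissible whenever $c_v\ne0$, and that $TP_{Mw}$ is in the closed span of the corresponding operators $X_{v,w}$. Finally, $T=\sum_wTP_{Mw}$ by Lemma~\ref{l:root}.
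\end{proof}

\begin{thm}\label{t:right}
For every left weight $\lambda$ on $G$, the following are equivalent.
\begin{enumerate}
\item $\Lalg'=\Ralg$.
\item Every orthogonal projection in $\Lalg'$ is a sum of projections $R_x$.
\item $M_\lambda=G^+$.
\end{enumerate}
\end{thm}

\begin{proof}
The mirror image of Corollary~\ref{c:normal} shows that (1) implies (2). The projection $P_M$ lies in $\Lalg'$, because $M$ is left saturated and contains $G^+_\lambda$, and it fixes $\xi_x$ for every vertex $x$. So (2) implies that $P_M=I$, which is (3). If (3) holds, then the roots are just the vertices. A pair $(u,r(u))$ is then admissible exactly when $u\in G^+_\rho$, and $X_{u,r(u)}=R_{\rho,u}$. So (1) follows from Theorem~\ref{t:main}.
\end{proof}

\begin{rem}
A left-bounded weight satisfies (3) trivially, and this case is \cite[Theorem~3.7]{KLP}. Condition (3) can also hold when no edge has a bounded left shift; see Example~\ref{x:loops}. Theorem~\ref{t:main} has an algebraic relative in Crawley-Boevey's basis of graph maps for the homomorphisms between tree modules~\cite{CB}, although we make no use of that result.
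\end{rem}

\section{Double Commutant Characterizations}\label{s:double}

The second commutant is governed by the way in which the maps $\theta_{v,w}$ link the paths of $G$.

\begin{defn}
Let $\Gamma_\lambda$ be the undirected graph with vertex set $G^+$ in which $mw$ is joined to $mv$ whenever $(v,w)$ is admissible, $m\in M$ and $s(m)=r(w)$. By a \emph{component} we mean the vertex set of a connected component of $\Gamma_\lambda$.
\end{defn}

All paths in a component have the same range vertex. In each component $C$, choose a path whose factorization $m_Cw_C$ from Lemma~\ref{l:root} has $|m_C|$ as small as possible. Let $D_C$ be the component containing the root $w_C$.

\begin{lem}\label{l:comp}
For every component $C$ we have $C=m_CD_C$.
\end{lem}

\begin{proof}
By \eqref{e:equiv}, left multiplication by $m_C$ carries edges of $\Gamma_\lambda$ within $D_C$ to edges of $\Gamma_\lambda$. Hence $m_CD_C\subseteq C$. It remains to show that every neighbour of a path $m_Cd$, with $d\in D_C$, lies in $m_CD_C$. Let $\theta=\theta_{v,w}$ for an admissible pair $(v,w)$.

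If $m_Cd\in Mw$, then $\theta(m_Cd)=m_C\theta(d)\in m_CD_C$ by \eqref{e:equiv}. Suppose on the other hand that $m_Cd=\theta(p)$, where $p=mw$ with $m\in M$. Then $p\in C$, so $|m|\ge|m_C|$. As $m_Cd=mv$, the path $m_C$ is a left factor of $m$, and we can write $p=m_Cp'$. By \eqref{e:equiv}, $p'\in Mw$ and $\theta(p')=d$. Thus $p'\in D_C$.
\end{proof}

Let $C$ be a component, and suppose that $m\in M$ satisfies
\begin{equation}\label{e:Y}
s(m)=s(m_C)\quad\text{and}\quad\sup_{d\in D_C}\frac{\alpha(md)}{\alpha(m_Cd)}<\infty.
\end{equation}
By the lemma, there is an operator $Y_{m,C}\in\BH$ with
\[
Y_{m,C}\,\delta_{m_Cd}=\delta_{md}\quad(d\in D_C),\qquad Y_{m,C}\,\delta_p=0\quad(p\notin C).
\]
In particular, $Y_{m_C,C}=P_C$.

\begin{thm}\label{t:double}
For every left weight $\lambda$ on $G$, the double commutant $\Lalg''$ is the closed span of the operators $Y_{m,C}$, where $C$ is a component and $m\in M$ satisfies \eqref{e:Y}.
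\end{thm}

\begin{proof}
We first check that $Y=Y_{m,C}$ commutes with $X=X_{v,w}$ for each admissible pair $(v,w)$. Write $\theta=\theta_{v,w}$. If $p\notin C$, then $XY\delta_p=0=YX\delta_p$, because $\theta$ preserves components. Let $p=m_Cd$ with $d\in D_C$. By \eqref{e:equiv}, both $XY\delta_p$ and $YX\delta_p$ equal $\delta_{m\theta(d)}$ if $d\in Mw$, and both vanish otherwise. So $Y\in\Lalg''$ by Theorem~\ref{t:main}.

Now let $T\in\Lalg''$ and fix a component $C$. Since $T$ commutes with $P_{Mw_C}$, we can write
\[
T\delta_{m_Cw_C}=\sum_mc_m\delta_{mw_C},
\]
where $m$ runs over the paths in $M$ with source $s(m_C)$. For $d\in D_C$, put
\[
\Delta(d)=T\delta_{m_Cd}-\sum_mc_m\delta_{md}\in\cF.
\]
Suppose that $(v,w)$ is admissible and $d\in D_C\cap Mw$, and again write $\theta=\theta_{v,w}$. Since $T$ commutes with $P_{Mw}$, the sum $\Delta(d)$ is supported on $Mw$. Since $T$ commutes with $X_{v,w}$, we obtain from \eqref{e:equiv} that $\Delta(\theta(d))=X_\theta\Delta(d)$. But $X_\theta$ is injective on the sums supported on $Mw$, so
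\[
\Delta(\theta(d))=0\iff\Delta(d)=0.
\]
As $\Delta(w_C)=0$ and $D_C$ is connected, $\Delta$ vanishes on $D_C$. The mirror image of Lemma~\ref{l:approx} now shows that \eqref{e:Y} holds whenever $c_m\ne0$, and that $TP_C$ lies in the closed span of the corresponding operators $Y_{m,C}$. Summing over $C$ completes the proof.
\end{proof}

The next theorem solves the problem posed in \cite[Remark~4.10]{KLP}.

\begin{thm}\label{t:dcp}
For every left weight $\lambda$ on a countable directed graph $G$, the following are equivalent.
\begin{enumerate}
\item $\Lalg''=\Lalg$.
\item Every orthogonal projection in $\Lalg''$ is a sum of projections $L_x$.
\item Every path $v$ is connected to $r(v)$ in $\Gamma_\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{c:normal} shows that (1) implies (2). If (2) holds and $C$ is the component of a vertex $x$, then $P_C\in\Lalg''$ must equal $L_x$. This gives (3). If (3) holds, then the components are the sets $C=xG^+$ for $x\in V(G)$. We may choose $m_C=w_C=x$, so that $D_C=C$. Then \eqref{e:Y} says that $s(m)=x$ and $m\in G^+_\lambda$, and $Y_{m,C}=L_{\lambda,m}$. So (1) follows from Theorem~\ref{t:double}.
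\end{proof}

Thus for a single vertex graph, the double commutant property holds exactly when $\Lalg'$ has no nontrivial reducing subspace. For left-bounded weights the criterion depends only on the set $G^+_\rho$.

\begin{cor}\label{c:dcp}
If $N_\rho=G^+$, then $\Lalg''=\Lalg$. The converse holds whenever $M_\lambda=G^+$, and in particular whenever $\lambda$ is left-bounded.
\end{cor}

\begin{proof}
By the mirror image of Theorem~\ref{t:right}, $N_\rho=G^+$ if and only if $\Lalg=\Ralg'$. The first assertion follows, since a commutant is its own double commutant. If $M_\lambda=G^+$, then $\Lalg''=\Ralg'$ by Theorem~\ref{t:right}, which gives the converse.
\end{proof}

\begin{rem}
In \cite[Theorem~4.4]{KLP}, the double commutant property is proved for left-bounded weights on finite graphs under the assumption that
\begin{equation}\label{e:tails}
\text{for each $v\in G^+$ there is $u\in G^+_\rho$ with $vu\in G^+_\rho$.}
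\end{equation}
This says that every path is obtained from $G^+_\rho$ by a single right cancellation, so it implies $N_\rho=G^+$. Corollary~\ref{c:dcp} shows that neither finiteness nor left-boundedness is needed in that theorem.
\end{rem}

For general weights, the graph $\Gamma_\lambda$ cannot be replaced by any condition on $G^+_\lambda$ and $G^+_\rho$ alone.

\begin{exa}
Let $G$ have one vertex $\phi$ and one loop $e$. Take an unbounded real sequence $(b_k)_{k\ge0}$ with $|b_{k+1}-b_k|\le1$, and put
\[
\alpha(e^{2k})=1,\qquad\alpha(e^{2k+1})=2^{b_k}.
\]
The shift by $e^2$ is bounded. The shift by $e^{2j+1}$ has weights $2^{b_{k+j}}$ and $2^{-b_k}$, for $k\geq0$, so it is unbounded. Hence $G^+_\lambda=G^+_\rho=M$ is the set of even powers of $e$, whichever sequence we take, and the roots are $\phi$ and $e$.

The pairs $(e^2,\phi)$ and $(e^3,e)$ are admissible, so any two powers of the same parity are connected in $\Gamma_\lambda$. The pair $(e^{2j+1},\phi)$ is admissible if and only if $(b_k)$ is bounded above, and $(e^{2j},e)$ is admissible if and only if $(b_k)$ is bounded below. So $\Lalg''=\Lalg$ if and only if $(b_k)$ is bounded on one side.
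\end{exa}

\section{Realization Theorems and Examples}\label{s:real}

To apply the hull criteria we need to know which sets can occur as $G^+_\lambda$ and $G^+_\rho$. All our weights come from one construction.

\begin{lem}\label{l:build}
Let $A$ and $S$ be subsemigroupoids of $G^+$. Suppose that
\begin{enumerate}
\item for each path $u\notin S$ there are infinitely many paths $z$ with $zu\in G^+\setminus AzS$; and
\item for each path $w\notin A$ there are infinitely many paths $z$ with $wz\in G^+\setminus AzS$.
\end{enumerate}
Then there is a path weight for which $G^+_\lambda=A$ and $G^+_\rho=S$.
\end{lem}

\begin{proof}
If $A=S=G^+$, take $\alpha=1$. Otherwise, list the disjoint union of $G^+\setminus S$ and $G^+\setminus A$ as a sequence in which each member occurs infinitely often. We choose paths $z_n$ and $z_n'$ recursively for $n\ge1$, with $z_n'=z_nu$ if the $n$th term is $u\in G^+\setminus S$, and $z_n'=wz_n$ if it is $w\in G^+\setminus A$. By (1) and (2) we can arrange that $|z_n|\ge1$, that $z_n'\notin Az_nS$, and that $z_n$ is not a factor of any of $z_1',\dots,z_{n-1}'$. In particular, the paths $z_n$ are distinct.

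For $v\in G^+$, let $\nu(v)$ be the largest $n$ with $v\in Az_nS$, or $0$ if there is no such $n$. This is well defined because $v$ has finitely many factors, and $\nu$ vanishes on $V(G)$. So $\alpha(v)=1/\nu(v)!$ is a path weight.

Multiplication on the left by a member of $A$, or on the right by a member of $S$, does not decrease $\nu$. Hence $A\subseteq G^+_\lambda$ and $S\subseteq G^+_\rho$. On the other hand, $\nu(z_n)\ge n$. We also have $\nu(z_n')\le n-1$, since $z_n'\notin Az_nS$ and no $z_k$ with $k>n$ is a factor of $z_n'$. Thus $\alpha(z_n')/\alpha(z_n)\ge n$. Each term of the list occurs for infinitely many $n$, so both inclusions are equalities.
\end{proof}

A \emph{closed path} is a path $c$ of positive length with $r(c)=s(c)$. It has \emph{no exit} if each of its vertices is the source of exactly one edge of $G$. Let $K_G$ consist of the vertices, the closed paths with no exit, and the paths $u$ for which $G^+r(u)$ is finite.

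\begin{thm}\label{t:real}
A set $S\subseteq G^+$ equals $G^+_\rho$ for some left-bounded weight $\lambda$ if and only if $S$ is a subsemigroupoid containing $K_G$.
\end{thm}

\begin{proof}
Let $\lambda$ be left-bounded. If $G^+r(u)$ is finite, then clearly $u\in G^+_\rho$. Let $c$ be a closed path with no exit. Each vertex of $c$ is the source of exactly one path of each length. So for $v\in G^+r(c)$ we have $vc=c_vv$, where $c_v$ is the path of length $|c|$ with source $r(v)$. Hence $\rho(v,c)=\lambda(v,c_v)$. Only finitely many paths $c_v$ occur, so $c\in G^+_\rho$. This proves necessity.

Conversely, let $S$ be a subsemigroupoid containing $K_G$. We apply Lemma~\ref{l:build} with $A=G^+$, for which condition (2) is vacuous. Fix $u\notin S$ and put $y=r(u)$. The set $G^+y$ is infinite. Call $z\in G^+y$ \emph{bad} if
\begin{equation}\label{e:bad}
zu=wzt\quad\text{for some $w\in G^+$ and $t\in S$.}
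\end{equation}
We need infinitely many paths in $G^+y$ which are not bad. In \eqref{e:bad} we have $1\le|w|\le|u|$, since $|w|=0$ would give $u=t$. Moreover $r(w)=r(z)=s(w)$, so $w$ is closed.

Suppose first that no closed path has source $y$. If \eqref{e:bad} holds, then $z$ is a left factor of $wz$, hence of $w^kz$ for every $k$, and hence of $w^k$ for large $k$. Writing $w^k=zq$, we obtain a closed path $qz$ with source $y$. So no path is bad in this case.

Otherwise, let $c$ be a shortest closed path with source $y$. Its edges have distinct sources. Suppose that $c$ has no exit. If \eqref{e:bad} holds, then $w$ runs around $c$, so $|w|=j|c|$ for some $j\ge1$. The paths $wz$ and $zc^j$ have the same length and both have source $y$, so they are equal. This gives $u=c^jt\in S$, a contradiction. Again no path is bad.

Finally, suppose that $c$ has an exit. Then some edge $h$ which does not occur in $c$ has its source on $c$. Choose a right factor $c'$ of $c$ with $r(c')=s(h)$, and let $z=hc'c^k$ with $k\ge|u|$. If \eqref{e:bad} held, then the edge in position $|w|+1$ from the left would be an edge of $c$ in $zu$, and would be $h$ in $wzt$. So none of these paths is bad.
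\end{proof}

\begin{cor}
For a countable directed graph $G$, the following are equivalent.
\begin{enumerate}
\item $\Lalg''=\Lalg$ for every left-bounded weight $\lambda$.
\item The canonical right companion of every left-bounded weight is right-bounded.
\item For every edge $e$, either $G^+r(e)$ is finite or $e$ is a loop with no exit.
\end{enumerate}
For finite $G$, these conditions hold if and only if each connected component of $G$ is acyclic or consists of one vertex with one loop.
\end{cor}

\begin{proof}
By Theorem~\ref{t:real}, (3) implies (2), and by Corollary~\ref{c:dcp}, (2) implies (1).

We claim that $K_G$ is right saturated. Let $u\in K_G$ have positive length, and let $vu\in G^+$. If $G^+r(v)$ is finite, then $v$ and $vu$ both lie in $K_G$. If not, then $G^+r(u)$ is also infinite, so $u$ is a closed path with no exit. In this case $v$ runs along $u$, and each of $v$ and $vu$ lies in $K_G$ exactly when $r(v)=s(v)$. This proves the claim. Theorem~\ref{t:real} now gives a left-bounded weight with $N_\rho=G^+_\rho=K_G$. By Corollary~\ref{c:dcp}, (1) forces $K_G=G^+$, which implies (3).

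If $G$ is finite, then $G^+r(e)$ is infinite exactly when a closed path can be reached from $r(e)$. The last assertion follows.
\end{proof}

\begin{exa}
Let $G$ be the directed $n$-cycle and let $\lambda$ be left-bounded. Let $\equiv$ be the equivalence relation on $V(G)$ generated by $s(u)\equiv r(u)$ for $u\in G^+_\rho$. We claim that
\[
N_\rho=\{v\in G^+\colon s(v)\equiv r(v)\}.
\]
The right hand side is right saturated and contains $G^+_\rho$, so it contains $N_\rho$. For the converse, note that $N_\rho$ contains all closed paths by Theorem~\ref{t:real}. Two distinct paths with the same source and range differ by a closed right factor, so membership of $N_\rho$ depends only on these two vertices. The resulting relation on $V(G)$ is reflexive and transitive. It is also symmetric, since $v\in N_\rho$ whenever $u\in N_\rho$ and $vu$ is closed. This proves the claim.

Hence $\Lalg''=\Lalg$ if and only if all vertices are equivalent. For $n=2$ this recovers \cite[Example~4.6]{KLP}, where \eqref{e:tails} is shown to be necessary and sufficient. Now let $n=3$, with vertices $x_0,x_1,x_2$, and let
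\[
S=\{u\in G^+\colon r(u)=s(u)\text{ or }r(u)=x_0\}.
\]
This is a subsemigroupoid containing $K_G$, so $S=G^+_\rho$ for some left-bounded weight. All vertices are equivalent, so the double commutant property holds. However, let $v$ have source $x_1$ and range $x_2$. If $u\in S$ and $vu\in G^+$, then $s(u)=x_1$, so $vu\notin S$. Thus \eqref{e:tails} fails.
\end{exa}

\begin{exa}\label{x:loops}
Let $G$ have one vertex $\phi$ and two loops $e$ and $f$. Then \emph{every} pair $(A,S)$ of submonoids of $G^+$ occurs as $(G^+_\lambda,G^+_\rho)$. To see this, take $z=fe^k$ in Lemma~\ref{l:build}. Suppose that $|u|\le k$ and $zu=azt$ with $a\in A$ and $t\in S$. Comparing the letters in position $|a|+1$ from the left gives $a=\phi$, so $u\in S$. Suppose that $|w|\le k$ and $wz=azt$. Comparing the letters in position $k+1$ from the right gives $t=\phi$, so $w\in A$. Both conditions of the lemma follow.

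First let $A$ consist of $\phi$ and all words of length at least $2$. Neither edge has a bounded left shift. Since $e^2$ and $e^2v$ lie in $A$ for every $v$, we nevertheless have $M_\lambda=G^+$, and so $\Lalg'=\Ralg$.

Next let $A=G^+$. If $S$ is generated by $e$ and $fe$, then $N_\rho=G^+$ and $\Lalg''=\Lalg$. Condition \eqref{e:tails} fails at $v=ff$, as no word in $S$ has $ff$ as a factor. If instead $S$ is generated by $e$ and $ef$, then $S$ consists of the words which have neither $f$ as a left factor nor $ff$ as a factor. This set is right saturated, so $\Lalg''\ne\Lalg$. Both choices of $S$ generate the free group on $e$ and $f$, so the hull in Corollary~\ref{c:dcp} cannot be replaced by the generated group.
\end{exa}

\section{Higher Rank Graphs and Cancellative Categories}\label{s:cat}

The spanning families above rely on Lemma~\ref{l:root}, but the criteria need less. Let $\Lambda$ be a countable category with left and right cancellation, whose objects we identify with their identity morphisms and call vertices. Let $\deg\colon\Lambda\to\bN_0^k$ be a functor. We assume one of the following.
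\begin{enumerate}
\item[(a)] $\Lambda$ is a $k$-graph~\cite{KuP}: if $\deg p=i+j$ with $i,j\in\bN_0^k$, then $p$ has a unique factorization $wv$ with $\deg w=i$ and $\deg v=j$.
\item[(b)] There are only finitely many morphisms of each degree.
\end{enumerate}
The definitions of Section~\ref{s:mult} and Definition~\ref{d:hull} apply with $\Lambda$ in place of $G^+$. We write $\Lambda_\lambda$ for the analogue of $G^+_\lambda$.

An \emph{orbit} is a class of the equivalence relation on $\Lambda$ generated by the pairs $(p,ap)$ with $a\in\Lambda_\lambda$. When $\Lambda$ is a subcategory of a groupoid, a \emph{translation} is a map from an orbit into $\Lambda$ of the form $p\mapsto pg$, for a fixed element $g$ of the groupoid. We then let $\Gamma_\lambda$ be the graph on $\Lambda$ which joins $p$ to $\theta(p)$ for each bounded translation $\theta$ defined at $p$.

\begin{thm}\label{t:cat}
Let $\Lambda$ be as above, with an arbitrary path weight.
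\begin{enumerate}
\item $\Lalg[\Lambda]'=\Ralg[\Lambda]$ if and only if $M_\lambda=\Lambda$. In that case, $\Lalg[\Lambda]''=\Lalg[\Lambda]$ if and only if $N_\rho=\Lambda$.
\item If $\Lambda$ is a subcategory of a groupoid, then $\Lalg[\Lambda]''=\Lalg[\Lambda]$ if and only if every $v\in\Lambda$ is connected to $r(v)$ in $\Gamma_\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{l:approx} remains true. In its proof we replace length by degree and use Fej\'er's theorem on $\bT^k$. In case (a), unique factorization gives the orthogonality of the vectors $T_F\xi_p$. In case (b), $\Phi_j(T)$ is itself one of the finite sums $T_F$. Lemma~\ref{l:mult} follows as before. Lemma~\ref{l:hull} also remains true, since its proof uses only cancellation.

(1) We always have $\Ralg[\Lambda]\subseteq\Lalg[\Lambda]'$. If $M_\lambda=\Lambda$, then Lemmas~\ref{l:hull} and~\ref{l:mult} give equality. Conversely, the projection $P_{M_\lambda}$ lies in $\Lalg[\Lambda]'$ and fixes $\delta_x$ for each vertex $x$. If it lies in $\Ralg[\Lambda]$, then it equals $I$ by \eqref{e:rmult}. This proves the first equivalence, and the second follows from its mirror image.

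(2) If $\theta$ is a bounded translation, then $X_\theta\in\Lalg[\Lambda]'$ by the definition of an orbit. In particular, $P_O\in\Lalg[\Lambda]'$ for each orbit $O$.

Let $T\in\Lalg[\Lambda]'$. As $T\delta_p$ is supported on $r(p)\Lambda$, we can write $T\delta_p=\sum_gc_g(p)\delta_{pg}$, where $g$ runs over the groupoid elements with range $s(p)$, and $c_g(p)=0$ if $pg\notin\Lambda$. For $a\in\Lambda_\lambda$ with $ap$ defined, the relation $T\delta_{ap}=a\cdot T\delta_p$ says that $c_g(ap)=c_g(p)$. So $c_g$ is constant on orbits. If $c_g(p)\ne0$, then for all $q$ in the orbit of $p$ we have $qg\in\Lambda$ and $|c_g(p)|\alpha(qg)\le\|T\|\alpha(q)$. Hence $p$ is joined to $pg$ in $\Gamma_\lambda$. It follows that $P_C\in\Lalg[\Lambda]''$ for each component $C$ of $\Gamma_\lambda$. If the double commutant property holds and $C$ is the component of a vertex $x$, then \eqref{e:lmult} applied to $P_C$ gives $x\Lambda\subseteq C$.

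Conversely, assume the connectedness condition. Let $T\in\Lalg[\Lambda]''$, and put
\[
\Delta(v)=T\delta_v-(T\delta_{r(v)})\cdot v\qquad(v\in\Lambda).
\]
Each $T\delta_p$ is supported on the orbit of $p$. If $m$ is in the orbit of $r(v)$, then $mv$ is in the orbit of $v$, as we see by multiplying a chain from $r(v)$ to $m$ on the right by $v$. Thus $\Delta(v)$ is supported on the orbit of $v$. For a bounded translation $\theta$ of this orbit we have $\Delta(\theta(v))=X_\theta\Delta(v)$, so $\Delta(\theta(v))$ vanishes exactly when $\Delta(v)$ does. Since $\Delta$ vanishes at the vertices, it vanishes everywhere. Hence $T\in\Lalg[\Lambda]$ by \eqref{e:lmult}.
\end{proof}

\begin{rem}
Unweighted commutant theorems in this setting are due to Kribs and Power~\cite{KPrank} for higher rank graphs, and to Power~\cite{Power} for graded cancellative semigroups generated in degree one. Theorem~\ref{t:cat}(1) settles the double commutant problem for all left-bounded weights on all higher rank graphs. We have not obtained a criterion in the remaining case, where $M_\lambda\neq\Lambda$ and $\Lambda$ does not embed in a groupoid. That case does not arise for directed graphs.
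\end{rem}

\begin{thebibliography}{99}

\bibitem{BPR} J.~Berstel, D.~Perrin and C.~Reutenauer, \emph{Codes and Automata}, Cambridge University Press, 2010.

\bibitem{CB} W.~W. Crawley-Boevey, Maps between representations of zero-relation algebras, \emph{J. Algebra} 126 (1989), 259--263.

\bibitem{DP} K.~R. Davidson and D.~R. Pitts, Invariant subspaces and hyper-reflexivity for free semigroup algebras, \emph{Proc. London Math. Soc.} 78 (1999), 401--430.

\bibitem{Good} J.~R. Good, Interpolation and commutant lifting with weights, arXiv:1608.04795.

\bibitem{Kribs} D.~W. Kribs, Non-selfadjoint operator algebras generated by weighted shifts on Fock space, arXiv:math/0309371.

\bibitem{KLP} D.~W. Kribs, R.~H. Levene and S.~C. Power, Commutants of weighted shift directed graph operator algebras, arXiv:1605.03758.

\bibitem{KP} D.~W. Kribs and S.~C. Power, Free semigroupoid algebras, \emph{J. Ramanujan Math. Soc.} 19 (2004); arXiv:math/0309394.

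\bibitem{KPrank} D.~W. Kribs and S.~C. Power, The $H^\infty$ algebras of higher rank graphs, arXiv:math/0409432.

\bibitem{KuP} A.~Kumjian and D.~Pask, Higher rank graph $C^*$-algebras, \emph{New York J. Math.} 6 (2000), 1--20.

\bibitem{MM} L.~W. Marcoux and M.~Mastnak, Non-selfadjoint double commutant theorems, \emph{J. Operator Theory} 72 (2014), 87--114.

\bibitem{MS} P.~S. Muhly and B.~Solel, Matricial function theory and weighted shifts, \emph{Integral Equations Operator Theory} 84 (2016), 501--553.

\bibitem{PopDom} G.~Popescu, Operator theory on noncommutative domains, \emph{Mem. Amer. Math. Soc.} 205 (2010); arXiv:math/0703062.

\bibitem{PopShift} G.~Popescu, Noncommutative weighted shifts, joint similarity, and function theory in several variables, arXiv:2404.09084.

\bibitem{Power} S.~C. Power, Classifying higher rank analytic Toeplitz algebras, arXiv:math/0604630.

\bibitem{SW} A.~L. Shields and L.~J. Wallen, The commutants of certain Hilbert space operators, \emph{Indiana Univ. Math. J.} 20 (1970/71), 777--788.

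\end{thebibliography}
\end{document}
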